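\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,a4wide}
\usepackage[all]{xy}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\bV}{\mathbf{V}}
\newcommand{\De}{\mathbf{\Delta}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\lk}{\mathbf{lk}}
\newcommand{\Tot}{\mathrm{Tot}_\delta}
\newcommand{\id}{\mathrm{id}}
\newcommand{\leads}{\rightsquigarrow}

\title{Cosimplicial monoids and admissible orders on lattice paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Batanin and Davydov proved that the totalization of an $(n-1)$-commutative cosimplicial monoid is an $E_n$-algebra, by making the lattice paths of complexity at most $n$ act on the monoid. We give a short proof of their theorem in its original generality. Instead of fixing the order in which a path multiplies its arguments, we allow every order that agrees with its alternating subwords of length $n+1$. Such orders exist, they are closed under substitution, and they all give the same product. Each of these facts takes a few lines. We also describe the operad of $n$-commutative cosimplicial monoids explicitly.
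\end{abstract}

\begin{center}2020 Mathematics Subject Classification: 18M60, 18M75, 18N50\end{center}
\begin{center}Keywords: cosimplicial monoids, linking numbers, lattice path operad, $E_n$-algebras\end{center}

\tableofcontents

\section{Introduction}

To multiply several elements of a monoid one has to put them in order, while in a commutative monoid no order is needed. If only some pairs of factors are known to commute, then the product is determined by the relative order of the remaining pairs. In this paper we apply this remark to cosimplicial monoids.

Batanin and Davydov \cite{BD} attach to two maps $\tau,\pi$ of finite ordinals with a common target a \emph{linking number}, which counts how often their images alternate. They call a cosimplicial monoid $E$ \emph{$r$-commutative} if the images of $E(\tau)$ and $E(\pi)$ commute whenever this number is at most $r$. Their main theorem makes the totalization of an $(n-1)$-commutative cosimplicial monoid an $E_n$-algebra (Theorem \ref{main}). It yields the $E_2$- and $E_3$-structures on the deformation complexes of tensor functors and tensor categories, and it was later applied by Panero and Shoikhet \cite{PS}.

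The substance of the theorem is a morphism $p^{(n)}:\LL^{(n)}\to\MM^{(n-1)}$ from the operad of lattice paths of complexity at most $n$ to the operad of $(n-1)$-commutative cosimplicial monoids. A lattice path is a subdivided word, and in \cite{BD} its arguments are multiplied in the order in which the letters first occur. Substitution does not preserve this order, and the proof in \cite{BD}, the only one we know of, analyses the failure. It factorises paths through sharp Delannoy paths to get a second presentation of $\MM^{(n-1)}$, reduces to shuffle paths, encodes these by sketches and their expansions, and estimates the complexity of a composite by a count of letters \cite[\S\S2.4, 2.5, 2.7, A.3, A.4]{BD}.

We need none of these steps, because we use a condition on orders which substitution does preserve. Call an order \emph{admissible} if it puts $i$ before $j$ whenever the path has a subword $iji\ldots$ of length $n+1$. A path of complexity at most $n$ has an admissible order (Lemma \ref{exist}). A composite of admissible orders is admissible (Lemma \ref{compose}). Two admissible orders differ only on commuting pairs (Lemma \ref{linked}). So we can multiply in any admissible order, and the result is a morphism of operads (Theorem \ref{LtoM}). It is the same morphism as in \cite{BD}, so the explicit formulas obtained there are unchanged.

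The plan of passing through $\LL^{(n)}$ is due to Batanin and Davydov, and Lemmas \ref{swap}, \ref{linked} and \ref{lift} have counterparts in \cite[\S\S2.3, 2.4]{BD}. We prove them directly. The description of lattice paths by words comes from McClure and Smith \cite{MS} and Batanin and Berger \cite{BB}. Lemma \ref{compose} is a variant of the compatibility of complexity with Berger's complete graph operad \cite{Be}, found in \cite[\S3]{BB}; see also \cite{Q}. Orders which matter only on overlapping pairs occur, for little cubes, in \cite{BFV,Bu}.

No result of \cite{BD} is assumed. Exactly as in \cite{BD}, the last step quotes the condensation theorem of \cite{BB}, which concerns arbitrary $\LL^{(n)}$-algebras and does not involve linking numbers or $n$-commutativity. The whole proof is in Section \ref{proof}. Section \ref{compl} contains two by-products. We cite \cite{BB} and \cite{BD} by the numbering of their arXiv versions.

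\section{Cosimplicial monoids and lattice paths}\label{proof}

Let $\De$ be the category of the ordinals $[m]=\{0,\ldots,m\}$, $m\ge0$, and nondecreasing maps. Our coloured operads are symmetric operads in sets with colours $0,1,2,\ldots$, and nullary operations are allowed. We index the inputs of an operation by an arbitrary finite set, so that substitution needs no renumbering. An \emph{order} is always a linear order.

\subsection{Linking numbers and the operads $\MM^{(r)}$}

We recall the definitions of \cite[\S\S2.1--2.3]{BD}, writing operations as maps in $\De$ rather than as their Joyal duals.

An operation of the operad $\MM$ with set of inputs $J$, input colours $n_i$ and output colour $m$ is a family $f=(f_i:[n_i]\to[m])_{i\in J}$ of maps in $\De$. Substituting a family $(g_a)_{a\in J_i}$ into each input $i$ gives the family of all composites $f_ig_a$, indexed by $\coprod_iJ_i$.

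An operation of $\MM^{(0)}=\MM\times\mathcal{A}ss$ is a pair $(f,\sigma)$, where $\sigma$ is an order on $J$. Orders $\sigma$ on $J$ and $\sigma_i$ on $J_i$ compose to the \emph{lexicographic order}. It compares $a\in J_i$ and $b\in J_j$ by $\sigma_i$ if $i=j$, and as $\sigma$ compares $i$ and $j$ otherwise.

A \emph{cosimplicial monoid} in a symmetric monoidal category $\bV$ is a functor $E$ from $\De$ to monoids in $\bV$. The operation $(f,\sigma)$ acts on it by
\begin{equation}\label{action}
\bigotimes_{i\in J}E(n_i)\xrightarrow{\ \otimes_iE(f_i)\ }\bigotimes_{i\in J}E(m)\xrightarrow{\ \text{product in the order }\sigma\ }E(m).
\end{equation}
This is an action of $\MM^{(0)}$, because $E$ is a functor, the maps $E(f_i)$ are homomorphisms, and the products are associative and unital.

For $C,C'\subset[m]$ write $C\le C'$ if $c\le c'$ for all $c\in C$ and $c'\in C'$.

\begin{defin}
Let $\tau:[u]\to[m]$ and $\pi:[v]\to[m]$ be maps in $\De$. A \emph{shuffling} of $\tau,\pi$ of length $s$ is a sequence $C_0\le C_1\le\ldots\le C_s$ of nonempty subsets of $[m]$ whose even-numbered terms partition the image of one of the maps and whose odd-numbered terms partition the image of the other. The \emph{linking number} $\lk(\tau,\pi)\ge1$ is the least length of a shuffling.
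\end{defin}

\begin{defin}
For $r\ge0$, let $\MM^{(r)}$ be the quotient of the operad $\MM^{(0)}$ by the relations
\begin{equation}\label{rel}
((\tau,\pi),\,1<2)=((\tau,\pi),\,2<1),
\end{equation}
where $\tau,\pi$ have an arbitrary common target and $\lk(\tau,\pi)\le r$. A cosimplicial monoid is \emph{$r$-commutative} if the two sides of each of these relations act on it in the same way.
\end{defin}

Thus \eqref{action} makes an $r$-commutative cosimplicial monoid an $\MM^{(r)}$-algebra. There are surjections $\MM^{(0)}\to\MM^{(1)}\to\ldots\to\MM$. Since $\MM^{(0)}\to\MM$ is bijective on unary operations, each of these operads has $\De$ as its category of unary operations. We write $[f,\sigma]$ for the class of $(f,\sigma)$ in $\MM^{(r)}$.

\begin{lem}\label{swap}
If the orders $\sigma$ and $\sigma'$ agree on every pair $i\ne j$ with $\lk(f_i,f_j)>r$, then $[f,\sigma]=[f,\sigma']$ in $\MM^{(r)}$.
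\end{lem}

\begin{proof}
If $\sigma\ne\sigma'$, they disagree on some pair $i,j$ of neighbours in $\sigma$, and then $\lk(f_i,f_j)\le r$. Merge $i$ and $j$ into a single input carrying the map $\id_{[m]}$. Substituting the two sides of \eqref{rel} for $(f_i,f_j)$ into this input shows that exchanging $i$ and $j$ in $\sigma$ does not change $[f,\sigma]$. The exchange removes one disagreement with $\sigma'$ and creates none, so we conclude by induction.
\end{proof}

\subsection{Lattice paths as words}

We use the description of the lattice path operad $\LL$ by subdivided words \cite[\S2.2]{BB}. A \emph{lattice path} with set of inputs $J$ and output colour $m$ is a triple $x=(T,w,h)$, taken up to isomorphism. Here $T$ is a finite ordered set of \emph{positions}, the surjection $w:T\to J$ assigns a \emph{letter} to each position, and $h:T\to[m]$ is nondecreasing. The input colours are given by $w^{-1}(i)\cong[n_i]$. One writes $x$ as a word with $m$ bars, which separate the possibly empty fibres of $h$.

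To substitute paths $y_i=(T_i,w_i,h_i)$ with inputs $J_i$ and output colours $n_i$ into $x$, one replaces the successive occurrences of each letter $i$ by the successive fibres of $h_i$. In other words, the maps $h_i:T_i\to[n_i]\cong w^{-1}(i)$ combine to a map
\[
g:\coprod_{i\in J}T_i\longrightarrow T,
\]
and the composite path is $(\coprod_iT_i,\ \coprod_iw_i,\ hg)$. Its positions carry the unique order which extends the orders of the $T_i$ and makes $g$ nondecreasing.

Let $f_i:[n_i]\to[m]$ be the restriction of $h$ to $w^{-1}(i)$, and put $p(x)=(f_i)_{i\in J}$. Since $hg=f_ih_i$ on $T_i$, this defines a morphism of operads $p:\LL\to\MM$.

A \emph{subword} of $x$ is the word read at increasing, not necessarily adjacent, positions. It is \emph{alternating} if it has the form $ijij\ldots$ with $i\ne j$. A path has \emph{complexity at most $n$} if, for any two letters, it switches between them at most $n$ times once the other letters are erased \cite[Definition 2.10]{BB}. Equivalently, it has no alternating subword of length $n+2$. These paths form the suboperad $\LL^{(n)}$ of $\LL$.

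\subsection{Admissible orders}

Fix $n\ge1$.

\begin{defin}
For distinct inputs $i,j$ of a lattice path $x$, we write $i\leads j$ if $x$ has the alternating subword $iji\ldots$ of length $n+1$ which begins with $i$. An order on the inputs is \emph{$n$-admissible} for $x$, or just \emph{admissible}, if $i\leads j$ implies that $i$ precedes $j$.
\end{defin}

\begin{example}
Let $n=2$. The only admissible order for the path $121$ is $1<2$. Substituting the coface $\partial^0:[0]\to[1]$ into the input $1$ erases the first letter and gives the path $21$. The order of first occurrences has been reversed, but $1<2$ is still admissible.
\end{example}

\begin{lem}\label{exist}
Every $x\in\LL^{(n)}$ has an admissible order, for instance the order of first occurrences.
\end{lem}

\begin{proof}
Suppose that $i\leads j$. If $j$ occurred before the first $i$, we could put it in front of the subword $iji\ldots$ and get an alternating subword of length $n+2$.
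\end{proof}

\begin{lem}\label{compose}
Let $z$ be obtained by substituting paths $y_i$ into $x$. If $\sigma$ is admissible for $x$ and each $\sigma_i$ is admissible for $y_i$, then the lexicographic order is admissible for $z$.
\end{lem}

\begin{proof}
Let $a\in J_i$ and $b\in J_j$ be distinct, and let positions $t_0<\ldots<t_n$ of $z$ spell $aba\ldots$\,. If $i=j$, these positions lie in $T_i$, so $a\leads b$ in $y_i$. If $i\ne j$, the positions $g(t_0)\le\ldots\le g(t_n)$ of $x$ carry the letters $i,j,i,\ldots$\,. Successive letters differ, so the inequalities are strict, and $i\leads j$ in $x$. In both cases $a$ precedes $b$ lexicographically.
\end{proof}

\begin{lem}\label{linked}
Let $x$ be a lattice path, $f=p(x)$ and $i\ne j$. If $\lk(f_i,f_j)\ge n$, then $i\leads j$ or $j\leads i$.
\end{lem}

\begin{proof}
For each value of $f_i$ keep one occurrence of $i$ at which $h$ takes this value. Do the same for $j$, and erase all other positions. Let $R_0,\ldots,R_s$ be the maximal runs of equal letters in what remains. Since $h$ is nondecreasing, and is now injective on the occurrences of each letter, $h(R_0)\le\ldots\le h(R_s)$ is a shuffling of $f_i,f_j$. Hence $s\ge n$. One position from each of $R_0,\ldots,R_n$ gives an alternating subword of length $n+1$.
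\end{proof}

\subsection{The action of lattice paths}

\begin{thm}\label{LtoM}
For every $n\ge1$ the rule
\[
p^{(n)}(x)=[p(x),\sigma],\qquad \sigma\text{ any $n$-admissible order for }x,
\]
defines a morphism of operads $p^{(n)}:\LL^{(n)}\to\MM^{(n-1)}$, and the diagram
\[
\xymatrix{
\LL^{(n)}\ar[r]\ar[d]_{p^{(n)}} & \LL^{(n+1)}\ar[r]\ar[d]_{p^{(n+1)}} & \LL\ar[d]_{p}\\
\MM^{(n-1)}\ar[r] & \MM^{(n)}\ar[r] & \MM
}
\]
commutes.
\end{thm}

\begin{proof}
An admissible order exists by Lemma \ref{exist}. By Lemma \ref{linked} any two of them agree on all pairs with linking number greater than $n-1$, so by Lemma \ref{swap} they give the same element of $\MM^{(n-1)}$. Thus $p^{(n)}$ is well defined.

It preserves units, and it is equivariant because admissibility does not depend on the names of the inputs. By Lemma \ref{compose} we may evaluate it on a composite path using the lexicographic order. As $p$ is a morphism of operads, the result is the composite of the values of $p^{(n)}$.

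Finally, an $n$-admissible order is $(n+1)$-admissible, since the word $iji\ldots$ of length $n+2$ begins with the one of length $n+1$. So the left square commutes, and the right square commutes by definition.
\end{proof}

\begin{remark}
The order of first occurrences is the ``first movement order'' of \cite{BD}. By Lemma \ref{exist}, our $p^{(n)}$ is therefore the morphism of \cite[\S2.7]{BD}.
\end{remark}

\subsection{The $E_n$-structure on the totalization}

Let $\bV$ be a complete and cocomplete closed symmetric monoidal category, and let $\delta:\De\to\bV$ be a cosimplicial object. The \emph{totalization} of $X:\De\to\bV$ is $\Tot(X)=\int_{[m]}X(m)^{\delta(m)}$. For a coloured operad $\PP$ whose category of unary operations is $\De$, put
\[
\xi^\PP_k(X)(m)=\int^{[n_1],\ldots,[n_k]}\PP(n_1,\ldots,n_k;m)\otimes X(n_1)\otimes\ldots\otimes X(n_k),
\qquad
\CC_\PP(\delta)(k)=\Tot\bigl(\xi^\PP_k(\delta)\bigr).
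\]
We quote two results of Batanin and Berger, which extend those of \cite{MS}.
\begin{itemize}
\item[(A)] \cite[Propositions 1.5 and 1.8]{BB} Substitution in $\PP$ makes $\CC_\PP(\delta)$ an operad in $\bV$, the \emph{condensation} of $\PP$. It acts on $\Tot(X)$, naturally in the $\PP$-algebra $X$, by the composites
\[
\CC_\PP(\delta)(k)\otimes\Tot(X)^{\otimes k}\longrightarrow\Tot\bigl(\xi_k^\PP(X)\bigr)\longrightarrow\Tot(X).
\]
The first map is induced by evaluation in the $k$ tensor factors, and the second by the action of $\PP$ on $X$.
\item[(B)] \cite[Theorem 3.8]{BB} If $\bV$ is a monoidal model category, $\delta$ is a standard system of simplices and $\LL$ is strongly $\delta$-reductive, then $\CC_{\LL^{(n)}}(\delta)$ is an $E_n$-operad.
\end{itemize}
The terms in (B) have the meaning given in \cite[\S3]{BB}, as they do in \cite{BD}. Its hypotheses are conditions on $\bV$ and $\delta$ alone, and we use them only to invoke (B).

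\begin{thm}[{Batanin--Davydov \cite[\S2.8]{BD}}]\label{main}
Let $n\ge1$ and let $E$ be an $(n-1)$-commutative cosimplicial monoid in $\bV$. Then, naturally in $E$:
\begin{enumerate}
\item $\Tot(E)$ is a $\CC_{\MM^{(n-1)}}(\delta)$-algebra;
\item $\Tot(E)$ is a $\CC_{\LL^{(n)}}(\delta)$-algebra, by restriction along a morphism $\CC_{\LL^{(n)}}(\delta)\to\CC_{\MM^{(n-1)}}(\delta)$;
\item if $\bV$ is a monoidal model category, $\delta$ is a standard system of simplices and $\LL$ is strongly $\delta$-reductive, then $\Tot(E)$ is an $E_n$-algebra.
\end{enumerate}
\end{thm}

\begin{proof}
Formula \eqref{action} makes $E$ an $\MM^{(n-1)}$-algebra, naturally in $E$, so (A) gives the first statement. The morphism $p^{(n)}$ of Theorem \ref{LtoM} is the identity on $\De$. It therefore induces maps $\xi_k^{\LL^{(n)}}(\delta)\to\xi_k^{\MM^{(n-1)}}(\delta)$ compatible with substitution and symmetries, and their totalizations form the morphism in the second statement. The third statement follows from the second and (B).
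\end{proof}

\begin{cor}
The totalization of an $(n-1)$-commutative cosimplicial monoid is naturally an $E_n$-algebra in the following cases: $\bV$ is the category of compactly generated spaces and $\delta(m)$ is the topological $m$-simplex; or $\bV$ is the category of chain complexes over a commutative ring and $\delta(m)$ is the complex of normalized, or of unnormalized, chains on the standard $m$-simplex.
\end{cor}

\begin{proof}
The hypotheses of (B) hold in these cases; see \cite[Example 3.10]{BB} and \cite[Appendix]{BBM}.
\end{proof}

\section{Complements}\label{compl}

Nothing in this section is used in the proof of Theorem \ref{main}.

\subsection{Operations of $\MM^{(r)}$ and acyclic orientations}

A remark in \cite[\S2.3]{BD} leaves open whether $\MM^{(r)}$ has an explicit description for $0<r<\infty$. The converse of Lemma \ref{swap} provides one.

\begin{lem}\label{lift}
For $r\ge1$ we have $\lk(\tau,\pi)\le r$ if and only if $(\tau,\pi)=p(z)$ for some $z\in\LL^{(r)}$. Consequently $\lk(\theta\tau\phi,\theta\pi\psi)\le\lk(\tau,\pi)$ whenever these composites are defined in $\De$.
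\end{lem}

\begin{proof}
If $p(z)=(\tau,\pi)$ and $\lk(\tau,\pi)\ge r+1$, then $z$ has an alternating subword of length $r+2$ by Lemma \ref{linked}. Conversely, take a shuffling $C_0\le\ldots\le C_s$ with $s\le r$ whose even-numbered terms partition, say, the image of $\tau$. Ordering $[u]\sqcup[v]$ by $\tau^{-1}(C_0)<\pi^{-1}(C_1)<\tau^{-1}(C_2)<\ldots$ gives a path $z$ with $s$ switches and $p(z)=(\tau,\pi)$. The last claim follows because $\LL^{(r)}$ is a suboperad containing all unary operations.
\end{proof}

\begin{prop}
An operation of $\MM^{(r)}$ is the same as an operation $f$ of $\MM$ together with an acyclic orientation of the graph on its inputs whose edges are the pairs $i\ne j$ with $\lk(f_i,f_j)>r$.
\end{prop}

\begin{proof}
An order induces an acyclic orientation, and all acyclic orientations arise in this way. Write $(f,\sigma)\sim(f,\sigma')$ if the two orders induce the same orientation. By Lemma \ref{swap}, equivalent operations are equal in $\MM^{(r)}$. Conversely, $\sim$ contains the relations \eqref{rel} and is equivariant, so it remains to see that it respects substitution.

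Let $a\in J_i$ and $b\in J_j$ form an edge in a composite, so that $\lk(f_ig_a,f_jg_b)>r$. By Lemma \ref{lift}, $\lk(g_a,g_b)>r$ if $i=j$, and $\lk(f_i,f_j)>r$ if $i\ne j$. In both cases the lexicographic order of $a$ and $b$ is determined by the orientations of the operations being composed.
\end{proof}

This is an operadic form of the classical description of partially commutative words, whose theory goes back to Cartier and Foata \cite{CF}.

\subsection{Necessity of the commutativity condition}

\begin{prop}
Let $E$ be a cosimplicial monoid and $n\ge1$. Let each $x\in\LL^{(n)}$ operate on $E$ by \eqref{action}, with $f=p(x)$ and with the order of first occurrences. This is an action of $\LL^{(n)}$ if and only if $E$ is $(n-1)$-commutative.
\end{prop}

\begin{proof}
One direction is Theorem \ref{LtoM}. For the other, let $\lk(\tau,\pi)\le n-1$. By Lemma \ref{lift} there is $z\in\LL^{(n-1)}$ with $p(z)=(\tau,\pi)$, and by symmetry we may assume that $z$ begins with the letter $2$. Put a new letter $1$ in front of $z$, at a position where $h=0$. This gives $x\in\LL^{(n)}$, and $z$ is recovered by substituting the coface $\partial^0$ into the input $1$ of $x$. The path $z$ operates as the right side of \eqref{rel}, while the operation of $x$ precomposed with $E(\partial^0)\otimes\id$ is the left side. For an action these must agree.
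\end{proof}

\end{document}
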